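\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\HB}{\mathrm{HB}}
\newcommand{\Har}{\mathscr{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Wl}{W^{1,2}_{\mathrm{loc}}}
\newcommand{\Ll}{L^{\infty}_{\mathrm{loc}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\lip}{lip}

\title[Harnack inequalities characterize Ricci lower bounds]{Harmonic Functions, Harnack Inequalities and a Characterization of Ricci Lower Bounds}
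\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an infinitesimally Hilbertian geodesic metric-measure space with local doubling, a local Poincar\'e inequality and the Sobolev-to-Lipschitz property. We prove that $X$ is $\RCD(0,\infty)$ if and only if Harnack inequalities for positive harmonic functions propagate from the boundary to the interior with the same constant. A conformal version characterizes $\RCD(K,N)$ for all $K\in\R$ and $2\le N<\infty$. The main step is that Bochner's inequality for harmonic functions alone implies Bochner's inequality for all functions. We also expand the Harnack functional of Wang and Zhang to second order. Their conjectured formula for the second coefficient holds in dimension two and fails in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to recover lower bounds on Ricci curvature from harmonic functions. In \cite{WZ}, Y.~Wang and X.~Zhang derived Harnack inequalities from a lower bound on the Bakry-\'Emery Ricci curvature. They then asked whether, conversely, the constants in Harnack inequalities characterize that bound and the effective dimension. Their motivation came from the synthetic theory of \cite{LV} (see also \cite{St}), and they had singular spaces in mind. We prove such a characterization for the synthetic condition $\RCD(K,N)$. On a smooth Riemannian metric-measure space this condition means $\Ric_{N,\nu}\ge K$.

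We work in the following class. No curvature is assumed in it, but the classical Harnack inequality holds locally with some constant.

\begin{defn}\label{adm}
Let $(X,d)$ be a proper geodesic space with more than one point, and $\nu$ a Radon measure of full support. We call $(X,d,\nu)$ \emph{admissible} if:

i) $\nu$ is doubling and a weak $(1,2)$-Poincar\'e inequality holds, with constants that are uniform on bounded sets;

ii) $W^{1,2}(X)$ is a Hilbert space;

iii) every $f\in W^{1,2}(X)$ with $|\nabla f|\le1$ has a $1$-Lipschitz representative.
\end{defn}

Complete weighted Riemannian manifolds are admissible, and so are all nontrivial $\RCD(K,N)$ spaces with $N<\infty$. Carnot groups, finite metric graphs and flat cones of any angle are admissible too.

\begin{defn}\label{HMP}
The \emph{Harnack maximum principle} holds in an open set $O\subset X$ if the following is true. Let $r>0$, and let $\Omega\neq\emptyset,X$ be a bounded open set, not necessarily connected, whose closed $r$-neighborhood lies in $O$. Let $u\in C(\overline\Omega)$ be positive, and harmonic in $\Omega$. Then the Harnack constant
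\[
\max\bigl\{u(x)/u(y):\ x,y\in\overline\Omega,\ d(x,y)\le r\bigr\}
\]
is attained by a pair with $x\in\partial\Omega$ or $y\in\partial\Omega$.
\end{defn}

\begin{thm}\label{main1}
An admissible space $X$ is $\RCD(0,\infty)$ if and only if the Harnack maximum principle holds in $X$.
\end{thm}

To detect $K$ and $N$ we let the scale vary from point to point. Let $\rho\in C(X)$ lie between two positive constants, and put
\[
d_\rho(x,y):=\inf_\gamma\int_\gamma\frac{ds}{\rho},\qquad X_\rho:=(X,d_\rho,\rho^{-2}\nu),
\]
where $\gamma$ runs over curves from $x$ to $y$. The spaces $X_\rho$ and $X$ have the same harmonic functions. We call $\rho$ a \emph{$(K,N)$-gauge} in an open set $O$ if $\rho\in\Wl(O)$ and
\begin{equation}\label{gauge}
\Delta\rho+K\rho\ge(N-1)\,|\nabla\rho|^2/\rho\quad\text{in }O.
\end{equation}

\begin{thm}\label{main2}
Let $K\in\R$ and $2\le N<\infty$. An admissible space $X$ is $\RCD(K,N)$ if and only if, for every open set $O$ and every $(K,N)$-gauge $\rho$ in $O$, the space $X_\rho$ satisfies the Harnack maximum principle in $O$.
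\end{thm}

Both theorems rest on the next one. Write $\kappa=1/(N-1)$, with $\kappa=0$ if $N=\infty$. We say that $\HB(K,N)$ holds in $O$ if every function $h$ harmonic in an open subset of $O$ satisfies there $|\nabla h|\in\Wl\cap\Ll$ and
\begin{equation}\label{HB}
\tfrac12\Delta|\nabla h|^2\ge K|\nabla h|^2+(1+\kappa)\bigl|\nabla|\nabla h|\bigr|^2 .
\end{equation}
This is the inequality on which Yau's gradient estimate \cite{Yau} is built.

\begin{thm}\label{main3}
Let $X$ be admissible, $K\in\R$ and $2\le N\le\infty$. Then $X$ is $\RCD(K,N)$ if and only if $\HB(K,N)$ holds in $X$. For $N>2$, both conditions are equivalent to the following: every locally defined harmonic function $h$ satisfies $|\nabla h|^p\in\Wl$ and
\begin{equation}\label{SW}
\Delta|\nabla h|^p\ge pK|\nabla h|^p,\qquad p=1-\kappa .
\end{equation}
\end{thm}

\begin{rem}
Stein and Weiss \cite{SW} proved that $|\nabla h|^{(n-2)/(n-1)}$ is subharmonic for harmonic $h$ in $\R^n$. Thm.~\ref{main3} is a converse: subharmonicity of $|\nabla h|$ forces nonnegative Ricci curvature, and the best exponent determines the best effective dimension in $[2,\infty]$. Since $\RCD(K,N)$ is stable under pointed measured Gromov-Hausdorff convergence, so is the condition in Thm.~\ref{main2}.
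\end{rem}

The specific candidate proposed in \cite[\S11]{WZ} is the Harnack functional of a Riemannian manifold $(M^n,g)$,
\[
\Har_g(r,x):=\sup\Bigl\{\frac{\sup_{B_{r/2}(x)}u}{\inf_{B_{r/2}(x)}u}:\ u>0,\ \Delta_gu=0\text{ in }B_r(x)\Bigr\}.
\]
Question 1 of \cite{WZ} asks whether $\Har_g=a_0+a_1r+a_2r^2+O(r^3)$ with $a_1=0$, and whether the least eigenvalue $\lambda_1(x)$ of $\Ric$ is a dimensional multiple of $a_2$.

\begin{thm}\label{main4}
For every $n\ge2$ there are explicit constants $A_n>0$ and $B_n$ such that, on every smooth Riemannian $n$-manifold,
\[
\Har_g(r,x)=3^n\Bigl(1-\bigl[A_n\lambda_1(x)+B_n\Scal(x)\bigr]r^2+O(r^3)\Bigr).
\]
One may take $A_2=1/6$ and $B_2=0$. For every $n\ge3$, $B_n>0$.
\end{thm}

\begin{rem}
Thus $a_1=0$ always, and $\lambda_1$ is a multiple of $a_2$ on surfaces. For $n\ge3$ it is not: the sphere forces the multiple to be nonzero, while $\R\times\mathbb S^{n-1}$ has $\lambda_1=0$ and $a_2<0$. A volume factor repairs this. The ratio $V$ of the volume of $B_r(x)$ to its Euclidean value is $1-\frac{\Scal}{6(n+2)}r^2+O(r^4)$, so
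\[
\Har_g(r,x)\,V^{-6(n+2)B_n}=3^n\bigl(1-A_n\lambda_1(x)r^2+O(r^3)\bigr).
\]
We do not treat the last part of Question 1, on even extensions of $\Har_g$.
\end{rem}

The familiar analytic characterizations of Ricci lower bounds use the heat flow, or Bochner's inequality for all functions. Examples are the results of von Renesse and Sturm \cite{vRS} and F.-Y.~Wang's semigroup Harnack inequality \cite{Wang} on manifolds, and \cite{AGS,EKS,AMS} on metric-measure spaces. Closer to Thm.~\ref{main1}, Mondino and Semola \cite[\S4]{MS} showed that Hopf-Lax semigroups preserve Laplacian bounds on $\RCD(K,N)$ spaces, and gave a characterization of this kind on smooth manifolds. For $N<\infty$, Gigli and Violo \cite{GV} proved that $\RCD(K,N)$ implies $\HB(K,N)$. Condition \eqref{gauge} appears in the time-change theorem of Han and Sturm \cite{HS}, and its Euclidean ancestor is Caffarelli's sup-convolution with variable radius \cite{Caf}. The ``only if'' parts of our theorems are close to these works. What is new is the converse on a space of unknown regularity.

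Gradient estimates for harmonic functions with unspecified constants are studied in \cite{CJKS,BY}. They hold on Carnot groups and on some branching spaces, so they do not imply a curvature bound. Honda and Sun \cite{HoS} use them to characterize $\RCD$ spaces among almost smooth spaces, where Bochner's formula is already available on the regular part. Concerning Thm.~\ref{main4}, sharp Cheng-Yau estimates on surfaces are given in \cite{HY}, and an expansion of the same shape for a Neumann eigenvalue is found in \cite{FW}.

On a smooth manifold the converse in Thm.~\ref{main3} is easy, because one can prescribe the $2$-jet of a harmonic function. On an admissible space there are no jets, and negative curvature might be carried by a null set. Our argument has two parts. First, on each small ball we replace $f$ by an exponential of $f$ which is nearly harmonic there. The errors are just small enough to be summed, and this rules out singular negative curvature. Second, at almost every point a cubic correction makes $f$ harmonic to one more order, which gives the sharp constants.

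The plan is the following. \S2 and \S3 collect tools. \S4 and \S5 contain the two parts just described. Thm.~\ref{main3} is proved in \S6, Thm.~\ref{main1} and Thm.~\ref{main2} in \S7, and Thm.~\ref{main4} in \S8.

\section{Notations, Conventions and Standard Facts}

In \S2--\S7 the space $X$ is admissible, and integrals are taken against $\nu$.

\smallskip
$\bullet$ \emph{Balls and constants.} $B$ is a ball of radius $\delta$, and $aB$ is the concentric ball of radius $a\delta$. We write $v_B=\fint_Bv$ and $\|v\|_B=(\fint_B|v|^2)^{1/2}$. In local estimates, balls are small and are centered in a fixed compact subset of the open set under discussion. The constants $c,C>0$ may depend on that set and on fixed functions, but never on $\delta$.

\smallskip
$\bullet$ \emph{Calculus.} $|\nabla v|$ is the minimal weak upper gradient, and $\Gamma(v,w)=\langle\nabla v,\nabla w\rangle$. For $v\in\Wl$ and $w\in L^1_{\rm loc}$, the inequality $\Delta v\ge w$ means that $-\int\Gamma(v,\varphi)\ge\int w\varphi$ for all compactly supported Lipschitz $\varphi\ge0$. It then holds for bounded, compactly supported $\varphi\ge0$ in $W^{1,2}$, and $\Delta v$ is a Radon measure. This justifies the product and chain rules for locally bounded functions. Subharmonic means $v\in\Wl$ and $\Delta v\ge0$. We put
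\[
P_t=e^{t\Delta},\qquad J_t=(1-t\Delta)^{-1},\qquad S_rv(y)=\max_{d(x,y)\le r}v(x).
\]
In $X_\rho$ the minimal weak upper gradient is $\rho|\nabla v|$, so the energy is unchanged. By (F5) below, $X_\rho$ is again admissible.

\smallskip
$\bullet$ \emph{Consequences of doubling and Poincar\'e.} For (F1)--(F3) see \cite{BM,BB}.

(F1) $\|v-v_B\|_B\le C\delta\|\nabla v\|_B$, and $\|v\|_B\le C\delta\|\nabla v\|_B$ if $v\in W^{1,2}_0(B)$. Hence the harmonic replacement $h$ of $f$ in $B$ satisfies
\begin{equation}\label{replace}
\|\nabla(f-h)\|_B\le C\delta\|\Delta f\|_B .
\end{equation}
The Lebesgue differentiation theorem holds for Radon measures.

(F2) If $v\ge0$ and $\Delta v\ge-C'v$ in $B$, then $\sup_{aB}v\le C\|v\|_B$ for each fixed $a<1$. Functions with locally bounded Laplacian satisfy interior H\"older estimates. If $v\in W^{1,2}_0(B)$ and $|\Delta v|\le1$ in $B$, then $|v|\le C\delta^2$. Continuous subharmonic functions obey the strong maximum principle.

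(F3) A continuous function $w$ on a ball $B$ is subharmonic if, for every open $V\Subset B$ and every $v\in C(\overline V)$ harmonic in $V$, the inequality $w\le v$ on $\partial V$ implies $w\le v$ in $V$ (\cite[Cor.~9.6, Thm.~14.10]{BB}).

(F4) If $v$ is locally Lipschitz, then $(S_rv-v)/r\to|\nabla v|$ a.e.\ as $r\to0$. Indeed, the lower limit is an upper gradient of $v$. The upper limit is at most the pointwise Lipschitz constant $\lip v$, which equals $|\nabla v|$ a.e.\ by Cheeger's theorem \cite{Ch}.

(F5) If $|\nabla v|\le w$ a.e.\ in an open set and $w$ is continuous, then $v$ is locally Lipschitz and $\lip v\le w$ everywhere in that set. Indeed, $v$ is continuous by (F1). Now apply Defn.~\ref{adm} iii) to $\min\{v-v(x)+L\delta/2,\ L(\delta-d(x,\cdot))\}^+$, with $L>w(x)$ and $\delta$ small.

\smallskip
$\bullet$ \emph{The RCD condition.} We use its Eulerian characterization (\cite{AGS,EKS,AMS}, together with \cite{CM,Li} for $\RCD^*=\RCD$). An admissible space is $\RCD(K,N)$ if and only if $\int e^{-Cd(o,\cdot)^2}<\infty$ for some $C$ and $o$, and
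\begin{equation}\label{BE}
\frac12\int|\nabla f|^2\Delta\varphi\ge\int\varphi\Bigl(\Gamma(f,\Delta f)+K|\nabla f|^2+\frac{(\Delta f)^2}{N}\Bigr)
\end{equation}
for all $f,\varphi\in D(\Delta)$ with $\Delta f\in W^{1,2}$, $\varphi\ge0$ and $\varphi,\Delta\varphi\in L^\infty$.

\section{Gradient Estimate and Cut-off Functions}

This section contains three auxiliary estimates. They are of a standard kind (compare \cite{CJKS,HoS}), and we prove the local versions that we need.

\begin{lem}\label{leak}
If $z\ge0$ and $t\Delta z\ge z$ in $B$, where $t>0$, then $\sup_{\frac12B}z\le C(t/\delta^2)^2\|z\|_B$.
\end{lem}

\begin{proof}
Testing with $\eta^2z$, for a Lipschitz cut-off $\eta$, gives $\int\eta^2z^2\le t\int z^2|\nabla\eta|^2$. Use this four times between $B$ and $\frac34B$, and then apply (F2).
\end{proof}

In the rest of the section we assume that harmonic functions on small balls of an open set $O$ satisfy
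\begin{equation}\label{RH}
\sup_{\frac12B}|\nabla h|\le C\|\nabla h\|_B .
\end{equation}
This follows from $\HB(K,N)$ and (F2), because \eqref{HB} gives $\Delta G_\e\ge-|K|G_\e$ for $G_\e=(|\nabla h|^2+\e)^{1/2}$.

\begin{lem}\label{grad}
If $f\in W^{1,2}(B)$ has bounded Laplacian, then
\[
\sup_{\frac12B}|\nabla f|\le C\bigl(\|\nabla f\|_B+\delta\sup_B|\Delta f|\bigr).
\]
\end{lem}

\begin{proof}
Let $L=\sup_B|\Delta f|$ and $x\in\frac12B$. For $j\ge1$ let $h_j$ be the harmonic replacement of $f$ in $B^j=B_{2^{-j}\delta}(x)$. By \eqref{replace}, $\|\nabla(f-h_j)\|_{B^j}\le C2^{-j}\delta L$. By \eqref{RH}, $|\nabla(h_{j+1}-h_j)|\le C2^{-j}\delta L$ on $B^{j+2}$. Summing,
\[
\|\nabla f\|_{B^{j+1}}\le\sup_{B^2}|\nabla h_1|+C\delta L\le C(\|\nabla f\|_B+\delta L).
\]
Let $j\to\infty$ at a Lebesgue point $x$.
\end{proof}

Let $\D(O)$ be the set of functions in $W^{1,2}$ with compact support in $O$ and bounded Laplacian. By Lem.~\ref{grad} it is an algebra of Lipschitz functions.

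\begin{lem}\label{cutoff}
For each small ball $B$ there is $\chi\in\D(2B)$ with $0\le\chi\le1$, $\chi=1$ on $B$, and $|\nabla\chi|^2+|\Delta\chi|\le C\delta^{-2}$.
\end{lem}

\begin{proof}
Let $v=J_t\mathbf 1_{\frac32B}$ with $t=\e\delta^2$. Then $0\le v\le1$ and $|\Delta v|\le1/t$. Apply Lem.~\ref{leak} to $1-v$ and to $v$ on balls of radius $\delta/4$. For a small fixed $\e$ we get $v\ge\frac34$ on $B$ and $v\le\frac14$ on $2B\setminus\frac74B$. By Caccioppoli's inequality and Lem.~\ref{grad}, $|\nabla v|\le C/\delta$ on $2B$. Take $\chi=\theta(v)\mathbf 1_{2B}$, where $\theta:\R\to[0,1]$ is smooth, vanishes below $\frac14$ and equals $1$ above $\frac34$.
\end{proof}

Let $\varphi$ be Lipschitz with compact support in $O$. By Lem.~\ref{cutoff} there is $0\le\eta\in\D(O)$ equal to $1$ on that support. The functions $\eta J_t\varphi\in\D(O)$ converge to $\varphi$ boundedly and in $W^{1,2}$ as $t\to0$, and they are nonnegative if $\varphi$ is. So inequalities $\Delta v\ge w$ may be tested on $\D(O)$. By separability there is also a countable set $\Kc\subset\D(O)$ such that
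\begin{equation}\label{dense}
\inf_{k\in\Kc}|\nabla(v-k)|=0\quad\text{a.e. in }O,\ \text{ for each }v\in\Wl(O).
\end{equation}

\section{Proof of the Bochner Inequality I}

This section and the next prove the following local result, which is the core of the paper.

\begin{prop}\label{key}
Suppose $\HB(K,N)$ holds in $O$. Let $f\in\Wl(O)$ have Laplacian $q\in\Wl\cap\Ll(O)$. Then $F:=|\nabla f|$ lies in $\Wl\cap\Ll(O)$, and
\begin{equation}\label{keyineq}
\tfrac12\Delta F^2\ge\Gamma(f,q)+KF^2+|\nabla F|^2+\kappa\bigl(|\nabla F|-|q|\bigr)^2 .
\end{equation}
\end{prop}

We keep these assumptions until the proof is complete. By Lem.~\ref{grad}, $F$ is locally bounded. Put
\[
\omega(B):=1+\delta^{-1}\bigl(\|F-F_{8B}\|_{8B}+\|q-q_{8B}\|_{8B}\bigr),
\]
so that $\delta\,\omega(B)\le C$. Plain harmonic replacement approximates $F^2$ only to order $\delta$. The point of the next lemma is the order $\delta^2$ in iii).

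\begin{lem}\label{approx}
For each small ball $B$ there is a bounded $G\in W^{1,2}(2B)$ such that

i) $|G-F|\le C\delta$ in $2B$;

ii) $\Delta G^2\ge c|\nabla G|^2-C$ in $2B$;

iii) $\fint_{2B}|G^2-F^2|\le C\delta^2\omega(B)$.
\end{lem}

\begin{proof}
Let $a=\|F\|_{8B}\le C$. By Lem.~\ref{grad}, $F\le C(a+\delta)$ on $4B$. If $a\le\delta$, take $G=0$.

Suppose $a>\delta$, and normalize $f$ to vanish at the center of $B$. Then $F\le Ca$ and $|f|\le Ca\delta$ on $4B$. Put
\[
\lambda=-q_{8B}/a^2,\qquad\tilde f=(e^{\lambda f}-1)/\lambda,
\]
with $\tilde f=f$ if $\lambda=0$. On $4B$ we have $|\lambda f|\le C\delta/a\le C$, and
\[
\Delta\tilde f=e^{\lambda f}\Bigl(q-q_{8B}+q_{8B}\frac{a^2-F^2}{a^2}\Bigr).
\]
Since $\|F-a\|_{8B}\le2\|F-F_{8B}\|_{8B}$, it follows that
\begin{equation}\label{almost}
\sup_{4B}|\Delta\tilde f|\le C,\qquad a\|\Delta\tilde f\|_{4B}\le C\delta\,\omega(B).
\end{equation}

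Let $h$ be the harmonic replacement of $\tilde f$ in $4B$. Set $H=|\nabla h|$ and $G=e^{-\lambda f}H$. Then $|G-F|\le C|\nabla(\tilde f-h)|$. So i) follows from \eqref{replace}, \eqref{almost} and Lem.~\ref{grad}. In particular $G,H\le Ca$ on $2B$. Hence
\[
\fint_{2B}|G^2-F^2|\le Ca\|\nabla(\tilde f-h)\|_{4B}\le Ca\delta\|\Delta\tilde f\|_{4B},
\]
which gives iii).

The function $E=e^{-2\lambda f}$ satisfies $c\le E\le C$, $|\nabla E|\le C/a$ and $|\Delta E|\le C/a^2$. By \eqref{HB},
\[
\Delta G^2=E\Delta H^2+4H\,\Gamma(E,H)+H^2\Delta E\ge c|\nabla H|^2-C|\nabla H|-C .
\]
Since $|\nabla G|\le C|\nabla H|+C$, this gives ii).
\end{proof}

\begin{lem}\label{singular}
$F\in\Wl(O)$, and $\mu:=\frac12\Delta F^2$ is a Radon measure whose singular part is nonnegative.
\end{lem}

\begin{proof}
Fix an open set $Z\Subset O$. Cover it by balls $B_i$ of radius $\delta$ with $\delta$-separated centers in $Z$. The balls $8B_i$ have bounded overlap. Let $\tilde\chi_i$ be the functions of Lem.~\ref{cutoff}, and put $\chi_i=\tilde\chi_i\prod_{j<i}(1-\tilde\chi_j)$. Then $\sum\chi_i=1$ on $Z$, $\chi_i\in\D(2B_i)$, and $|\nabla\chi_i|^2+|\Delta\chi_i|\le C\delta^{-2}$.

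Let $G_i$ be given by Lem.~\ref{approx}, and put $F_\delta=\sum\chi_iG_i$. On $Z$ we have $\nabla F_\delta=\sum\chi_i\nabla G_i+\sum(G_i-F)\nabla\chi_i$. So i) yields
\begin{equation}\label{Fdelta}
|F_\delta-F|\le C\delta,\qquad|\nabla F_\delta|^2\le2\sum\chi_i|\nabla G_i|^2+C\quad\text{on }Z.
\end{equation}

Let $0\le\varphi\in\D(Z)$ and $\varphi_i=\inf_{8B_i}\varphi$. Below, only constants written $C_\varphi$ depend on $\varphi$. Sums run over those $i$ for which $2B_i$ meets the support of $\varphi$. For small $\delta$ these satisfy $8B_i\subset Z$. We have
\[
|\Delta(\varphi\chi_i)|\le C\delta^{-2}(\varphi_i+C_\varphi\delta)
\]
and
\[
\int F^2\Delta\varphi=\sum\int G_i^2\Delta(\varphi\chi_i)+\sum\int(F^2-G_i^2)\Delta(\varphi\chi_i).
\]
By ii), iii) and \eqref{Fdelta},
\begin{equation}\label{sum}
\int F^2\Delta\varphi\ge c\int\varphi|\nabla F_\delta|^2-C\int\varphi-C\sum\nu(B_i)(\varphi_i+C_\varphi\delta)\,\omega(B_i).
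\end{equation}

We use \eqref{sum} twice. By (F1) and \eqref{Fdelta},
\[
\omega(B_i)\le C\bigl(1+\|\nabla q\|_{8B_i}+\|\nabla F_\delta\|_{8B_i}\bigr).
\]
Also $\delta\,\omega(B_i)\le C$. By Cauchy-Schwarz and bounded overlap, the last sum in \eqref{sum} is at most $C_\varphi+C_\varphi(\int\varphi|\nabla F_\delta|^2)^{1/2}$. Hence $\int\varphi|\nabla F_\delta|^2$ stays bounded as $\delta\to0$. Since $F_\delta\to F$, we conclude that $F\in\Wl(O)$.

Now (F1) applies to $F$ itself. It gives $\omega(B_i)\le C\fint_{8B_i}W$, where $W=1+|\nabla F|^2+|\nabla q|^2\in L^1(Z)$. Letting $\delta\to0$ in \eqref{sum}, we get $\int F^2\Delta\varphi\ge-C\int\varphi W$. Thus $\Delta F^2\ge-CW$ in $Z$.
\end{proof}

\section{Proof of the Bochner Inequality II}

By Lem.~\ref{singular}, it remains to prove \eqref{keyineq} a.e.\ for the density $\gamma$ of $\mu$. The use of polynomials in $f$ and auxiliary functions follows the idea of Bakry's self-improvement argument (see \cite{Sav}).

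\begin{proof}[Proof of Prop.~\ref{key}]
Let $\mathcal V$ be the real span of the countable family $\Kc\cup\{1,f,q,F,F^2,fq\}$. Almost every $x\in O$ has the following properties.
\begin{itemize}
\item It is a Lebesgue point of $v$, $\Gamma(v,w)$ and $\Delta k$, for all $v,w\in\mathcal V$ and $k\in\Kc$.
\item $|\mu-\gamma(x)\nu|(B_\delta(x))=o(\nu(B_\delta(x)))$.
\item The identity $F^2=\Gamma(f,f)$ and the product rules for $F^2$ and $fq$ hold at $x$. If $F(x)=0$, then $|\nabla F|(x)=0$.
\item \eqref{dense} holds at $x$ for every $v\in\mathcal V$.
\end{itemize}
For the last property, take rational combinations first and then use continuity. Fix such an $x$, and let $B=B_\delta(x)$. Summing (F1) over dyadic radii gives
\begin{equation}\label{taylor}
\limsup_{\delta\to0}\delta^{-1}\|v-v(x)\|_{4B}\le C|\nabla v|(x),\qquad v\in\mathcal V .
\end{equation}
With $\chi$ from Lem.~\ref{cutoff}, put
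\[
\Lambda_\delta(v):=\frac{\int v\,\Delta\chi}{2\int\chi}.
\]
Then $\Lambda_\delta(F^2)\to\gamma(x)$, and
\begin{equation}\label{Lambda}
|\Lambda_\delta(v)|\le C\delta^{-2}\fint_{2B}|v| .
\end{equation}

Suppose $F(x)=0$. Then $\|F\|_{4B}=o(\delta)$ by \eqref{taylor}. So $\gamma(x)=0$ and $q(x)=-\lim\int\Gamma(f,\chi)/\int\chi=0$, and every term of \eqref{keyineq} vanishes at $x$. From now on $F(x)>0$, and we normalize $f(x)=0$.

\smallskip
\emph{Step 1: a nearly harmonic function.} Put
\[
\lambda=-\frac{q(x)}{F(x)^2},\qquad A=\frac{\Gamma(f,F)(x)}{F(x)},\qquad q_1=\Delta\bigl(f+\tfrac\lambda2f^2\bigr)=q+\lambda fq+\lambda F^2 .
\]
Then $q_1\in\mathcal V$ and $q_1(x)=0$. Given $\e>0$, choose $k\in\Kc$ with $|\nabla(q_1-k)|(x)<\e$ and $b:=|\nabla k|^2(x)>0$. The second requirement can be met because $F(x)>0$. Subtract a constant from $k$ so that $k(x)=0$, and define
\[
\tilde f=f+\frac\lambda2f^2-\frac{k^3}{6b}.
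\]
Since $k=O(\delta)$ on $4B$ and
\[
\Delta\tilde f=(q_1-k)+k\Bigl(1-\frac{|\nabla k|^2}b\Bigr)-\frac{k^2\Delta k}{2b},
\]
\eqref{taylor} gives $\|\Delta\tilde f\|_{4B}\le C\e\delta+o(\delta)$. In this proof $C$ is independent of $\e$, while $o(\cdot)$ and $O(\cdot)$ refer to $\delta\to0$ with $\e$ fixed.

Let $h$ be the harmonic replacement of $\tilde f$ in $4B$, and let $H=|\nabla h|$. By \eqref{replace},
\begin{equation}\label{close}
\bigl\|H-|\nabla\tilde f|\bigr\|_{4B}\le C\e\delta^2+o(\delta^2).
\end{equation}
So \eqref{Lambda} gives $\Lambda_\delta(H^2)\le\Lambda_\delta(|\nabla\tilde f|^2)+C\e+o(1)$.

\smallskip
\emph{Step 2: upper bound.} Up to an error whose mean modulus over $2B$ is $o(\delta^2)$,
\[
|\nabla\tilde f|^2=(1+\lambda f)^2F^2-\frac{\Gamma(f,k)(x)}b\,k^2 .
\]
In the limits below, all functions are evaluated at $x$. By the product rule, $\Lambda_\delta(k^2)\to b$ and
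\[
\Lambda_\delta\bigl((1+\lambda f)^2F^2\bigr)\to\gamma+4\lambda F\,\Gamma(f,F)+\lambda F^2(q+\lambda F^2)=\gamma-4qA .
\]
At $x$, $\Gamma(f,k)$ differs by at most $\e F$ from $\Gamma(f,q_1)=\Gamma(f,q)-q^2-2qA$. Therefore
\begin{equation}\label{upper}
\limsup_{\delta\to0}\Lambda_\delta(H^2)\le\gamma-\Gamma(f,q)+q^2-2qA+C\e .
\end{equation}

\smallskip
\emph{Step 3: lower bound.} For $l\in\Kc$, \eqref{HB} implies
\[
\tfrac12\Delta H^2\ge KH^2+(1+\kappa)\bigl(2\Gamma(H,l)-|\nabla l|^2\bigr).
\]
By \eqref{close}, the function $z=H-(1+\lambda f)F$ satisfies $\|z\|_{4B}=O(\delta^2)$. Hence
\[
\int\chi\,\Gamma(z,l)=-\int z\bigl(\chi\Delta l+\Gamma(\chi,l)\bigr)=O(\delta)\,\nu(B).
\]
With $v=F+\lambda F(x)f\in\mathcal V$, it follows that
\[
\liminf_{\delta\to0}\Lambda_\delta(H^2)\ge KF^2+(1+\kappa)\bigl(2\Gamma(v,l)-|\nabla l|^2\bigr).
\]
By \eqref{dense}, the supremum of the last bracket over $l$ is $|\nabla v|^2=|\nabla F|^2-2qA+q^2$. Comparing with \eqref{upper} and letting $\e\to0$,
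\[
\gamma\ge\Gamma(f,q)+KF^2+|\nabla F|^2+\kappa\bigl(|\nabla F|^2-2qA+q^2\bigr).
\]
Since $|A|\le|\nabla F|$, this gives \eqref{keyineq}.
\end{proof}

\begin{cor}\label{resolvent}
Suppose $\HB(K,N)$ holds in $O$. If $\psi\in W^{1,2}\cap L^\infty(X)$ and $F=|\nabla J_t\psi|$, then
\[
t\Delta F\ge(1+Kt)F-|\nabla\psi|\quad\text{in }O .
\]
\end{cor}

\begin{proof}
Prop.~\ref{key} applies to $f=J_t\psi$, with $tq=f-\psi$. We have $t\Gamma(f,q)\ge F^2-F|\nabla\psi|$. For $F_\e=(F^2+\e)^{1/2}$, \eqref{keyineq} gives $\Delta F_\e\ge(\Gamma(f,q)+KF^2)/F_\e$. Let $\e\to0$.
\end{proof}

\section{Characterization of Ricci Lower Bounds I}

Here we pass from the local Bochner inequality to the $\RCD$ condition.

\begin{proof}[Proof of Thm.~\ref{main3}]
\emph{$\HB(K,N)$ implies $\RCD(K,N)$.} Let $t>0$ satisfy $1+Kt>0$. Take $\psi$, $f=J_t\psi$ and $F\in L^2(X)$ as in Cor.~\ref{resolvent}. Test that inequality with $\eta^2F$, for $1$-Lipschitz cut-offs $\eta\uparrow1$. This shows $F\in W^{1,2}(X)$. The weak maximum principle then gives
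\begin{equation}\label{contraction}
|\nabla J_t\psi|\le(1+Kt-t\Delta)^{-1}|\nabla\psi| .
\end{equation}

If $\psi$ is Lipschitz with compact support, then $F$ is bounded by \eqref{contraction}, so $F^2\in W^{1,2}(X)$. Test \eqref{keyineq} with $\eta\varphi$ and let $\eta\uparrow1$. Since $s^2+\kappa(s-|q|)^2\ge q^2/N$ for all $s$, we obtain \eqref{BE} for $f$. Such $\psi$ are dense in $W^{1,2}$. Also, every $f\in D(\Delta)$ with $\Delta f\in W^{1,2}$ equals $J_t\psi$ for some $\psi\in W^{1,2}$. So \eqref{BE} holds in general.

The volume growth condition is automatic, as Picerni \cite{Pic} has shown in greater generality. Here is a short argument. Iterating \eqref{contraction} gives $|\nabla P_s\psi|\le e^{-Ks}P_s|\nabla\psi|$. Take a compactly supported Lipschitz $\psi\not\equiv0$ with $0\le\psi\le\frac12$, and let $v=P_1\psi$. By Cauchy-Schwarz,
\[
|\nabla v|^2\le e^{-2Ks}\,v\,P_s\Bigl(\frac{|\nabla P_{1-s}\psi|^2}{P_{1-s}\psi}\Bigr),\qquad0<s<1 .
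\]
Integration in $s$ gives the usual reverse logarithmic Sobolev inequality
\[
|\nabla v|^2\le Cv\bigl(P_1(\psi\log\psi)-v\log v\bigr)\le Cv^2\log(1/v).
\]
Thus $\sqrt{\log(1/v)}$ is Lipschitz, and $v\ge ce^{-Cd(o,\cdot)^2}$. As $\int v\le\int\psi<\infty$, the growth condition holds.

\smallskip
\emph{$\RCD(K,N)$ implies $\HB(K,N)$.} For $N<\infty$ this is \cite[Thm.~3.4]{GV} with exponent $\beta=2$.

Let $N=\infty$ and let $h$ be harmonic near a point. Choose $f\in W^{1,2}(X)$ equal to $h$ on a ball $B$ around that point, and put $G=|\nabla f|$. Savar\'e's estimate $|\nabla P_sf|\le e^{-Ks}P_s|\nabla f|$ (see \cite{Sav}) gives, for small $t$,
\[
|\nabla J_tf|\le G_t:=(1+Kt-t\Delta)^{-1}G .
\]
The function $z=J_tf-f$ solves $t\Delta z=z$ in $B$. By Lem.~\ref{leak} for $|z|$ and Caccioppoli's inequality, $|\nabla z|=O(t^2)$ in $L^2_{\rm loc}(B)$. Moreover
\[
\Delta G_t-KG_t=(G_t-G)/t\ge-|\nabla z|/t .
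\]
Since $0\le G_t\to G$ in $L^2$, Caccioppoli's inequality gives $G\in\Wl(B)$ and $\Delta G\ge KG$. By (F2), $G$ is locally bounded, and \eqref{HB} follows from the product rule.

\smallskip
\emph{Equivalence with \eqref{SW}.} Let $G=|\nabla h|$ and $G_\e=(G^2+\e)^{1/2}$. Since $2-p=1+\kappa$, \eqref{HB} gives $\Delta G_\e^p\ge pKG^2G_\e^{p-2}$. Caccioppoli's inequality lets us pass to the limit $\e\to0$, which gives \eqref{SW}. Conversely, \eqref{SW} makes $G^p$ locally bounded, and the chain rule for $(G^p)^{2/p}$ gives \eqref{HB}.
\end{proof}

\section{Characterization of Ricci Lower Bounds II}

We now turn to the Harnack maximum principle. By the last paragraph of \S6, $\HB(0,\infty)$ says exactly that $|\nabla h|$ is subharmonic for every harmonic $h$.

\begin{lem}\label{HtoB}
The Harnack maximum principle in $O$ implies $\HB(0,\infty)$ in $O$.
\end{lem}

\begin{proof}
Let $h$ be harmonic in an open subset of $O$ which contains a small closed ball $\overline B_{3r}(y_0)$. We claim that the continuous function $S_rh$ is subharmonic in $B_{r/8}(y_0)$.

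Suppose not. By (F3), after adding a constant to the comparison function, there are an open set $V\Subset B_{r/8}(y_0)$ and $v\in C(\overline V)$, harmonic in $V$, such that $S_rh\le v$ on $\overline V$, with equality somewhere in $V$ and nowhere on $\partial V$. Call $(x,y)$ a contact pair if $y\in\overline V$, $d(x,y)\le r$ and $h(x)=v(y)$. Contact pairs exist, and each has $y\in V$.

Each also has $d(x,y)=r$. Otherwise $h$ attains its maximum over $B_r(y)$ at the interior point $x$, so $h\equiv v(y)$ on $B_r(y)\supset\overline V$. Then $v>S_rh\ge v(y)$ on $\partial V$, against the minimum principle. Thus $x$ lies in the open annulus
\[
U=\{r/4<d(y_0,\cdot)<2r\},
\]
whose closure is disjoint from $\overline V$.

Add a common constant to $h$ and $v$ so that their values on $\overline U$ and $\overline V$ lie in $[1,\Theta)$ for some $\Theta$. On the closure of $\Omega=U\cup V$ define $u=\Theta h$ on $\overline U$ and $u=v$ on $\overline V$. If $d(x,y)\le r$, then $u(x)/u(y)\le\Theta$, with equality exactly for contact pairs. All of these lie in $\Omega\times\Omega$. This contradicts Defn.~\ref{HMP} and proves the claim.

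So $G_r=(S_rh-h)/r\ge0$ is subharmonic on any given relatively compact open subset of the domain of $h$, once $r$ is small. By (F1) and (F2), $G_r(y)\le C\|\nabla h\|_{B_{2r}(y)}$. By Fubini's theorem and doubling, the family $G_r$ is bounded in $L^2_{\rm loc}$. Being subharmonic, it is bounded in $\Ll$ and in $\Wl$. In particular $h$ is locally Lipschitz. By (F4), $G_r\to|\nabla h|$ a.e., so $|\nabla h|$ is subharmonic.
\end{proof}

The next proof is a local form of Kuwada's duality argument \cite{Ku}; compare \cite[\S4]{MS}.

\begin{lem}\label{BtoH}
$\HB(0,\infty)$ in $O$ implies the Harnack maximum principle in $O$.
\end{lem}

\begin{proof}
Take $r,\Omega,u$ as in Defn.~\ref{HMP}, and let $\Theta$ be the Harnack constant. Suppose that all extremal pairs lie in $\Omega\times\Omega$. Their first and second coordinates form compact sets $E_1,E_2\subset\Omega$. Let $\psi=\eta u$, where $0\le\eta\le1$ is Lipschitz, has compact support in $\Omega$, and equals $1$ near $E_1$. Then $\psi$ is Lipschitz, and
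\begin{equation}\label{touch}
S_r\psi\le\Theta u\ \text{ in }\Omega,\quad\text{with equality exactly on }E_2 .
\end{equation}
For $y\in E_2$, the maximum defining $S_r\psi(y)$ is attained only in $E_1$. Fix a compact neighborhood $E$ of $E_1$ in the interior of $\{\eta=1\}$. By compactness, for all $y$ in some neighborhood $Y\subset\Omega$ of $E_2$, that maximum is attained in $E$. By Lem.~\ref{leak},
\begin{equation}\label{flat}
|J_t\psi-\psi|\le Ct^2\quad\text{on }E .
\end{equation}

The functions $\psi_s=S_s\psi$, $0\le s\le r$, are Lipschitz jointly in $s$ and the space variable. Their supports lie in one compact set, and $\psi_{s+\sigma}=S_\sigma\psi_s$. By Cor.~\ref{resolvent},
\[
z=\bigl(|\nabla J_t\psi_s|-J_t|\nabla\psi_s|\bigr)^+
\]
satisfies $t\Delta z\ge z$ in $O$, and it is bounded in $L^2(X)$ uniformly in $s$ and $t$. The function $J_t|\nabla\psi_s|$ is continuous by (F2). So Lem.~\ref{leak} and (F5) give
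\begin{equation}\label{slope}
\lip J_t\psi_s\le J_t|\nabla\psi_s|+Ct^2
\end{equation}
on the closed $r$-neighborhood of $\Omega$. By (F4), $(\psi_{s+\sigma}-\psi_s)/\sigma\to|\nabla\psi_s|$ boundedly a.e.\ as $\sigma\downarrow0$. After applying $J_t$, the convergence is locally uniform by (F2).

Let $y\in Y$. Choose $x\in E$ with $d(x,y)\le r$ and $\psi(x)=\psi_r(y)$, and a $1$-Lipschitz path $\zeta:[0,r]\to X$ from $x$ to $y$. By the convergence just noted and \eqref{slope}, the continuous function $s\mapsto J_t\psi_s(\zeta(s))$ has lower right derivative at least $-Ct^2$ everywhere. With \eqref{flat}, this gives
\[
J_t\psi_r(y)\ge J_t\psi(x)-Ct^2\ge\psi_r(y)-Ct^2 .
\]
That is, $\Delta J_t\psi_r\ge-Ct$ in $Y$. Letting $t\to0$, we find that $S_r\psi$ is subharmonic in $Y$. By \eqref{touch} and the strong maximum principle, $E_2$ is open. It is also compact and nonempty, and $X$ is connected. So $E_2=X$, which contradicts $\Omega\ne X$.
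\end{proof}

\begin{lem}\label{conformal}
Let $2\le N<\infty$. Then $\HB(K,N)$ holds in $X$ if and only if, for every open set $O$, every $(K,N)$-gauge $\rho$ in $O$ and every $h$ harmonic in $O$, the function $\rho|\nabla h|$ is subharmonic in $O$.
\end{lem}

\begin{proof}
Write $G=|\nabla h|$ and $G_\e=(G^2+\e)^{1/2}$. From \eqref{HB} we get $\Delta G_\e\ge(KG^2+\kappa|\nabla G|^2)/G_\e$. Together with \eqref{gauge},
\[
\Delta(\rho G_\e)\ge-|K|\rho\sqrt\e+\frac{\kappa\rho|\nabla G|^2}{G_\e}+\frac{G_\e|\nabla\rho|^2}{\kappa\rho}-2|\nabla\rho||\nabla G|\ge-|K|\rho\sqrt\e .
\]
Letting $\e\to0$ proves one implication.

For the converse, write $\rho=e^{-w}$. Then \eqref{gauge} reads
\begin{equation}\label{gaugew}
\Delta w+(N-2)|\nabla w|^2\le K .
\end{equation}
A continuous solution on a ball gives a gauge on any smaller concentric ball, by Tietze's extension theorem. On a small ball $B$, solve $\Delta z=-2N|K|$ with $z\in W_0^{1,2}(B)$. Then $|z|\le\frac12$ by (F2), and $w=N^{-1}\log(1+z)$ satisfies \eqref{gaugew}. So $e^{-w}G$ is subharmonic for every harmonic $h$. It follows that $G\in\Wl\cap\Ll$ and that \eqref{RH} holds. All of \S3 is now available with $O=X$.

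Fix $k\in\Kc$ and $\e>0$. On a small ball $B$ solve
\[
\Delta z=K-\e-(N-2)|\nabla k|^2-\Delta k,\qquad z\in W^{1,2}_0(B).
\]
By \eqref{replace} and Lem.~\ref{grad}, $|\nabla z|\le C\delta$ on $\frac12B$. For $w=k+z$ and small $\delta$, the left side of \eqref{gaugew} therefore lies in $[K-2\e,K]$ on $\frac12B$. Since $e^{-w}G$ is subharmonic there, for small $\delta$ we have
\begin{align*}
\Delta G&\ge2\Gamma(w,G)+G\bigl(\Delta w-|\nabla w|^2\bigr)\\
&\ge KG+2\Gamma(k,G)-(N-1)G|\nabla k|^2-3\e\bigl(G+|\nabla G|\bigr).
\end{align*}
The last bound does not involve $B$, so it holds throughout the domain of $h$. Let $\e\to0$ and multiply by $G$:
\[
\tfrac12\Delta G^2\ge KG^2+|\nabla G|^2+\bigl[2G\,\Gamma(k,G)-(N-1)G^2|\nabla k|^2\bigr].
\]
The left side is a measure, so we may take the pointwise supremum over the countable set $\Kc$. Apply \eqref{dense} to $sG$ for rational $s$. Where $G>0$, the supremum of the bracket is at least
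\[
\sup_s\bigl(2sG-(N-1)s^2G^2\bigr)|\nabla G|^2=\kappa|\nabla G|^2 .
\]
Where $G=0$, we have $|\nabla G|=0$ a.e. This proves \eqref{HB}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main1} and Thm.~\ref{main2}]
Thm.~\ref{main1} follows from Lem.~\ref{HtoB}, Lem.~\ref{BtoH} and Thm.~\ref{main3}. Now apply the two lemmas to $X_\rho$. They show that the Harnack maximum principle for $X_\rho$ in $O$ is equivalent to the subharmonicity of $\rho|\nabla h|$ for all $h$ harmonic in open subsets of $O$. So Thm.~\ref{main2} follows from Lem.~\ref{conformal} and Thm.~\ref{main3}.
\end{proof}

\section{Expansion of the Harnack Functional}

This section is independent of \S2--\S7. Write $m=(n-2)/2$, and define
\[
R_n=\fint_{\mathbb S^{n+1}}\Bigl(\frac3{1+8\theta_1^2}-\frac3{9-8\theta_1^2}\Bigr)d\theta,\qquad
I(t)=\int_0^1\Bigl(\frac{\sigma(1-t)^2}{(1-\sigma t)^2}\Bigr)^md\sigma,
\]
\[
\beta_n=\frac{R_n}{3n}+\frac12-\frac9{16}I\bigl(-\tfrac12\bigr)+\frac1{16}I\bigl(\tfrac12\bigr).
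\]
For $n\ge3$ the constants of Thm.~\ref{main4} are
\begin{equation}\label{AB}
A_n=\frac{n-2R_n}{6(n-2)},\qquad B_n=\frac{\beta_n-A_n}{2(n-1)} .
\end{equation}
We shall also use
\[
E(s)=\fint_{\mathbb S^{n-1}}\frac{s(1-\theta_1^2)}{\theta_1^2+s^2(1-\theta_1^2)}\,d\theta .
\]
The density of $\theta_1$ on $\mathbb S^{n-1}$ is proportional to $(1-\theta_1^2)^{(n-3)/2}$, so
\begin{equation}\label{ER}
E(1/3)-E(3)=\frac{n-1}nR_n .
\end{equation}

\begin{lem}\label{constants}
$R_2=1$ and $\beta_2=\frac16$. For $n\ge3$, $0<A_n<\frac16<\beta_n$.
\end{lem}

\begin{proof}
Integration gives $E(s)=1/(1+s)$ for $n=2$ and $E(s)=(2+s)/(1+s)^2$ for $n=4$. So $R_2=1$, $\beta_2=\frac16$ and $R_4=\frac43$. The integrand of $R_n$ decreases in $\theta_1^2$, so $R_n$ increases strictly with $n$. The integrand is also at most $\frac83(1-\theta_1^2)$, so $R_n\le\frac{8(n+1)}{3(n+2)}$. This is less than $n/2$ for $n\ge5$. Hence $1<R_n<n/2$ for all $n\ge3$, that is, $0<A_n<\frac16$.

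For $\beta_n>\frac16$ it now suffices that $I(-\frac12)\le\frac{16}{27}(1+\frac1n)$. The number
\[
I(-\tfrac12)=\int_0^1\Bigl(\frac{9\sigma}{(2+\sigma)^2}\Bigr)^md\sigma
\]
decreases with $n$. For $n=3,4,6$ it equals, respectively,
\[
6-6\sqrt2\arctan\tfrac1{\sqrt2}<0.78,\qquad9\log\tfrac32-3<0.65,\qquad\tfrac12 .
\]
These three values settle the cases $n=3$, $n\in\{4,5\}$ and $n\ge6$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main4}]
\emph{Step 1: the form of the expansion.} Use normal coordinates and rescale $B_r(x)$ to the unit ball. The metric becomes a smooth family $g_0+r^2g_2+O(r^3)$, where $g_0$ is Euclidean and $g_2$ is linear in the curvature tensor at $x$. Let $p_r(z,\xi)$ be its Poisson kernel. Positive harmonic functions are Poisson integrals of positive measures, so
\[
\Har_g(r,x)=\max\bigl\{p_r(z,\xi)/p_r(z',\xi):\ |z|,|z'|\le\tfrac12,\ |\xi|=1\bigr\}.
\]
By elliptic regularity, $\log p_r=\log p_0+r^2Q+O(r^3)$ uniformly for $|z|\le\frac12$, with $Q$ smooth and linear in $g_2$.

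On this ball, $p_0(z,\xi)=c(1-|z|^2)|z-\xi|^{-n}$ has its only maximum at $\xi/2$ and its only minimum at $-\xi/2$. It departs from these values at least quadratically in the distance. So the extremal points of $p_r(\cdot,\xi)$ lie within $O(r)$ of $\pm\xi/2$, and
\[
\Har_g(r,x)=3^n\bigl(1+r^2\max_{|\xi|=1}D(\xi)+O(r^3)\bigr),\qquad D(\xi)=Q(\tfrac\xi2,\xi)-Q(-\tfrac\xi2,\xi).
\]
The number $D(\xi)$ is a linear function of the curvature tensor, invariant under the orthogonal maps fixing $\xi$. By Weyl's theorem on orthogonal invariants, it is a universal combination of $\Ric(\xi,\xi)$ and $\Scal$.

\smallskip
\emph{Step 2: the coefficients.} It suffices to take $\xi=e_1$ and the rescaled metrics $e^{2\phi}g_0$, where
\[
\phi=-\frac\e2\bigl(az_1^2+b(|z|^2-z_1^2)\bigr),\qquad\e=r^2 .
\]
Put $T=a+(n-1)b$. Before rescaling, at the origin,
\begin{equation}\label{curv}
\Ric(e_1,e_1)=(n-2)a+T,\qquad\Scal=2(n-1)T .
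\end{equation}

We work to first order in $\e$. The distance from the origin is $|z|(1+\phi/3)$. So the point of the axis at signed distance $t$ has $z_1=t+\e at^3/6$. The unit geodesic sphere is
\[
|z|=1+\e\bigl(c_0+c_1\theta_1+c_2(1-\theta_1)^2\bigr),\qquad c_0=\tfrac{2b-a}6,\quad c_1=\tfrac{a-b}3,\quad c_2=\tfrac{a-b}6,
\]
where $\theta=z/|z|$. A function $u$ is harmonic exactly when $w=e^{m\phi}u$ solves the Euclidean equation $\Delta w=-\e mTw$.

Let $p(z)=(1-|z|^2)|z-e_1|^{-n}$, so that $p(te_1)=(1+t)(1-t)^{1-n}$. Let $s=(1+t)/(1-t)$. We compute $Q(te_1,e_1)$ modulo even functions of $t$, which do not affect $D$. The factor $e^{-m\phi}$ and the normalization of the kernel are even. Three contributions remain.

(a) Replacing the unit ball by the ball with center $\e c_1e_1$ and radius $1+\e c_0$, and moving the point of evaluation, contributes
\[
\frac{c_0-c_1+at^3/6}{1+t}-(n-1)\frac{c_0+c_1-at^3/6}{1-t}\equiv-\frac{nat}6-\frac{2c_2}s .
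\]

(b) The remaining boundary displacement $c_2(1-\theta_1)^2=\frac{c_2}4|\theta-e_1|^4$ vanishes to fourth order at the pole. Take Hadamard's variation formula for the Green function and let one variable tend to the pole along the axis. Since $|\nabla p|=2|\theta-e_1|^{-n}$ on the sphere, the variation of $p$ is the Poisson integral of $\frac{c_2}2|\theta-e_1|^{4-n}$.

Inversion about $e_1$ maps the ball to a half-space, where harmonic measure is the normalized solid angle. The Kelvin transform therefore gives, for the value of this integral at $te_1$,
\[
2c_2(1-t)^{2-n}\fint_{\mathbb S^{n-1}}\frac{\theta_1^2\,d\theta}{\theta_1^2+s^2(1-\theta_1^2)} .
\]
Dividing by $p(te_1)$, we get the contribution $2c_2/s-2c_2E(s)$.

(c) The zero-order term adds $\e mTW$ to $p$, where $W$ is the Green potential of $p$. Expansion in spherical harmonics shows that
\[
W(z)=\frac{1-|z|^2}4\int_0^1p(\sigma z)\sigma^m\,d\sigma .
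\]
We have $\frac{d}{d\sigma}\bigl[\sigma^m(1-\sigma t)^{-2m}\bigr]=m\sigma^{m-1}p(\sigma te_1)$. Integrating by parts, the contribution is $\frac T4(1-t)^2(1-I(t))$.

Add (a)--(c) and take the difference of the values at $t=\pm\frac12$. Using \eqref{ER} and $2c_2=\frac{na-T}{3(n-1)}$, we obtain
\[
D(e_1)=-\frac{n-2R_n}6\,a-\beta_nT .
\]
For $n=2$ this is $-T/6$, and $T=\lambda_1$ is the Gauss curvature. For $n\ge3$, \eqref{curv} and \eqref{AB} give $D(\xi)=-A_n\Ric(\xi,\xi)-B_n\Scal$. By Lem.~\ref{constants} both constants are positive. Hence $\max D=-A_n\lambda_1-B_n\Scal$.
\end{proof}

\end{document}
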